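\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\An}{Ana}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title[A quantitative Balian--Low classification]{Explicit Gabor windows and\\ a quantitative Balian--Low classification}
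\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 42B35, 11H55}
\keywords{Gabor frame, Schwartz window, Balian--Low theorem, symplectic index gap, localization radius, Pfaffian, Zak transform}

\begin{document}

\begin{abstract}
Caragea and Pfander completed the classification of the lattices that carry a Gabor frame with a Schwartz window. We estimate how well localized a Parseval window can be, for every such lattice and in every dimension. Let $1-\eps$ be the covolume and $\delta$ the distance to the lattices without Schwartz frames. The optimal localization radius is $\delta^{-1/2}$, up to a factor polynomial in $1/\eps$. In the best symplectic coordinates it has the exact order $\eps^{-1/2}$, with at most finitely many classes of exceptions for each covolume. For all symplectically irrational lattices, where existence was known through $C^*$-algebra theory, we construct windows explicitly from one-dimensional bump functions.
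\end{abstract}

\maketitle

\part{Introduction and mathematical framework}

\section{Background and main results}

\subsection{Motivation}

The Balian--Low theorem says that a well-localized Gabor window requires redundancy. In dimension $d\ge2$, redundancy is not always enough \cite{dPLT}. The lattices that carry a Schwartz window are now known exactly \cite{ETV,CP}, and the answer is arithmetic: an arbitrarily small dilation can turn a lattice without Schwartz windows into one that has them.

Membership in the Schwartz class places no bound on the duration or the bandwidth of a pulse. To use the classification, one needs to know how wide the window must be on a given lattice and how to find it. This paper addresses these two problems.

\subsection{Gabor frames and the localization radius}

On $\R^{2d}$ put $\sigma((x,\xi),(y,\eta))=x\cdot\eta-\xi\cdot y$, and write time--frequency shifts as
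\[
 W(x,\xi)f(t)=e^{2\pi i\xi\cdot(t-x/2)}f(t-x).
\]
All lattices have full rank. The analysis operator of $g\in L^2(\R^d)$ on a lattice $\Lambda\subset\R^{2d}$ is
\[
 \An_gf=\An_{g,\Lambda}f=\bigl(\langle f,W(\lambda)g\rangle\bigr)_{\lambda\in\Lambda}.
\]
The window $g$ generates a \emph{Gabor frame} if $\An_g:L^2\to\ell^2$ is bounded above and below. It is a \emph{Parseval window} if $\An_g$ is an isometry.

The lattice is \emph{symplectically rational} if $\sigma$ takes only rational values on it, and \emph{symplectically irrational} otherwise. Let $\Lambda^\circ=\{z:\sigma(z,\Lambda)\subset\Z\}$. In the rational case $N=[\Lambda:\Lambda\cap\Lambda^\circ]^{1/2}$ and $R=N\covol(\Lambda)$ are integers, and $N-R$ is the \emph{symplectic index gap}. By \cite[Theorem~1.3]{CP}, a frame window in $\Sc(\R^d)$ exists if and only if
\begin{equation}\tag{SG}\label{SG}
 \covol(\Lambda)<1,\quad\text{and}\quad N-R\ge d\ \text{ in the rational case}.
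\end{equation}
We call a lattice \emph{exceptional} if \eqref{SG} fails. Only the necessity of \eqref{SG} is used below.

We measure the localization of a Schwartz window by
\[
 r(g,\Lambda)=\sup_{z\ne0}\frac{\|\An_{W(z)g}-\An_g\|}{|z|}.
\]
By \eqref{generator}, this is comparable to the largest of the operator norms $\|\An_{t_jg}\|$ and $\|\An_{\partial_jg}\|$. It is therefore the frame-theoretic counterpart of the spread of $g$ in time and frequency. Its reciprocal measures the timing or frequency offset that the analysis of an arbitrary signal tolerates. The \emph{localization radius} of the lattice is
\[
 \varrho(\Lambda)=\max\bigl\{1,\ \inf\{r(g,\Lambda):g\in\Sc(\R^d)\text{ is a Parseval window}\}\bigr\}.
\]
Optimizing over symplectic coordinates gives the invariant
\[
 \varrho_*(\Lambda)=\inf_{S\in\Sp(2d,\R)}\varrho(S\Lambda).
\]
In these terms, the classification says that $\varrho(\Lambda)$ is finite exactly under \eqref{SG}.

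\subsection{The quantitative classification}

For a lattice of covolume less than one, put $\eps=1-\covol(\Lambda)$ and
\begin{align*}
 \delta(\Lambda)&=\min\bigl\{1,\ \inf\{\|M-I\|:M\in GL_{2d}(\R),\ M\Lambda\text{ is exceptional}\}\bigr\},\\
 \delta_*(\Lambda)&=\min\bigl\{1,\ \inf\{|t-1|:t>0,\ t\Lambda\text{ is exceptional}\}\bigr\}.
\end{align*}
Dilation to covolume one shows that $\delta\le\delta_*\le2\eps$. Unless stated otherwise, $c$, $C$ and $\kappa$ are positive constants that depend only on $d$ and may change between occurrences.

\begin{theorem}[Quantitative Balian--Low theorem]\label{thm:main}
Every lattice $\Lambda\subset\R^{2d}$ satisfying \eqref{SG} obeys
\[
 c\,\delta_*(\Lambda)^{-1/2}\le\varrho_*(\Lambda)\le C\,\eps^{-\kappa}\,\delta_*(\Lambda)^{-1/2}.
\]
\end{theorem}

Thus $\varrho_*\asymp\delta_*^{-1/2}$ uniformly on all lattices whose covolume is bounded away from one. Near the critical density, the factor $\eps^{-\kappa}$ can be dropped for nearly all lattices.

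\begin{theorem}\label{thm:sharp}
Let $\covol(\Lambda)=1-\eps<1$. Suppose that $d=1$, or that
\begin{equation}\label{small}
 0<\sigma(\lambda,\lambda')\le\bigl(\eps/(4d)\bigr)^{d-1}\qquad\text{for some }\lambda,\lambda'\in\Lambda.
\end{equation}
Then
\[
 c\,\eps^{-1/2}\le\varrho_*(\Lambda)\le C\,\eps^{-1/2}.
\]
The upper bound is achieved by a metaplectic image of a tensor product of functions in $C_c^\infty(\R)$. For each $\eps$, condition \eqref{small} fails for only finitely many lattices up to symplectic equivalence.
\end{theorem}

In fixed coordinates the shape of the lattice also enters. Let $H(\Lambda)$ be the minimum of $\max\{2,\|B\|,\|B^{-1}\|\}$ over all matrices $B$ with $\Lambda=B\Z^{2d}$.

\begin{theorem}\label{thm:fixed}
Every lattice $\Lambda\subset\R^{2d}$ satisfying \eqref{SG} obeys
\[
 c\,\delta(\Lambda)^{-1/2}\le\varrho(\Lambda)\le\bigl(H(\Lambda)/\eps\bigr)^{\kappa}\,\delta(\Lambda)^{-1/2}.
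\]
If $\Lambda$ is symplectically irrational, it has a Schwartz Parseval window of the form
\begin{equation}\label{explicit}
 g(t)=\sum_{k\in\Z^2}\bigl(\mu(\chi_1\otimes\dots\otimes\chi_{d+2})\bigr)(t,k),\qquad t\in\R^d,
\end{equation}
where $\chi_j\in C_c^\infty(\R)$ and $\mu$ is a metaplectic operator on $L^2(\R^{d+2})$.
\end{theorem}

The operator $\mu$ is computed from one simultaneous Diophantine approximation and $d+1$ elementary changes of basis.

\subsection{Exponential decay and modulation norms}

Let $\phi(t)=2^{d/4}e^{-\pi|t|^2}$ and $V_\phi g(w)=\langle g,W(w)\phi\rangle$. The weighted Feichtinger norms are $\|g\|_{M^1_s}=\int(1+|w|)^s|V_\phi g(w)|\,dw$.

\begin{corollary}\label{cor:decay}
Let $\Lambda$ satisfy \eqref{SG}, and put $\ell=(H(\Lambda)/\eps)^\kappa\delta(\Lambda)^{-1/2}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a Schwartz Parseval window $g$ with
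\[
 \int_{\R^{2d}}e^{c|w|/\ell}\,|V_\phi g(w)|^2\,dw\le C .
\]
In particular, $\|g\|_{M^1_s}\le C_{d,s}\,\ell^{\,s+d}$ for all $s\ge0$.
\item For $s>0$, every Parseval window satisfies $\|g\|_{M^1_s}\ge c'\,\delta(\Lambda)^{-s/2}$, where $c'>0$ depends only on $d$, $s$ and an upper bound for $H(\Lambda)$.
\end{enumerate}
\end{corollary}

Since $\delta\le2\eps$, the least $M^1_s$ norm of a Parseval window lies between two powers of $1/\delta$ on every compact set of lattices.

\begin{examples}
Let $d=2$.
\begin{enumerate}[label=(\roman*)]
\item The lattice $\Lambda_t=t(\frac12\Z\times\Z^3)$ has density $2$ and gap $1$ at $t=1$, so $\Lambda_1$ is exceptional. An exceptional lattice of covolume at most $3/4$ has $N\le4$, and so $12\sigma$ is integral on it. Hence $\delta(\Lambda_t)\asymp\delta_*(\Lambda_t)\asymp|t-1|$ near $t=1$, and
\[
 \varrho(\Lambda_t)\asymp\varrho_*(\Lambda_t)\asymp|t-1|^{-1/2}.
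\]
The windows spread out from both sides of $t=1$, although the redundancy stays near $2$.
\item The lattices $t(\Z\times\sqrt2\,\Z\times\Z^2)$, $0<t<2^{-1/8}$, all satisfy \eqref{small}. For them $\varrho_*\asymp(1-\sqrt2\,t^4)^{-1/2}$.
\end{enumerate}
\end{examples}

We do not treat covolume one, the subject of \cite[Question~1.9]{CP}. Nor do we find the exact order of $\varrho_*$, uniformly as $\eps\to0$, on the classes excluded from Theorem~\ref{thm:sharp}.

\begin{question}
Does Theorem~\ref{thm:main} hold with $\kappa=0$?
\end{question}

\subsection{Plan of the paper}

Sections~\ref{sec:lit} and~\ref{sec:back} review earlier work and basic tools. Section~\ref{sec:stab} shows that a window of radius $K$ survives deformations of the lattice of size $cK^{-2}$, which yields the lower bounds. Section~\ref{sec:flags} builds a tensor product window from any lattice basis whose leading Pfaffians are small. Such a basis need not exist. Section~\ref{sec:aux} produces one in $\Lambda\times\Z^4$ and removes the added variables by a Zak transform. Section~\ref{sec:rat} treats rational lattices with small denominators, and Section~\ref{sec:ass} assembles the proofs.

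\section{Earlier results and relation to the literature}\label{sec:lit}

For symplectically irrational lattices, regular windows were obtained by Jakobsen--Luef \cite{JL} and Enstad--Thiel--Vilalta \cite{ETV}; see also B\'edos--Enstad--van Velthoven \cite{BEV}. These proofs compare projections in noncommutative tori, following Rieffel \cite{Rie}, and give neither a formula nor a bound for the window. Sufficiency of the gap condition is proved in \cite{ETV}. The first exceptional lattices of covolume less than one are due to de Dios Pont--Liehr--Taylor \cite{dPLT}. Caragea--Pfander \cite{CP} proved necessity in general and gave a construction for rational lattices. Compactly supported windows on separable lattices are constructed in \cite{CKP}.

On the quantitative side, Borichev--Gr\"ochenig--Lyubarskii \cite{BGL} found the order of the Gaussian frame bounds near the critical density for square lattices in dimension one. Stability of frames under changes of the lattice goes back to Feichtinger--Kaiblinger \cite{FK}. H\"older and Lipschitz estimates in terms of weighted $M^1$ norms appear in \cite{GRS,GRS2,GLL}. Our lower bounds follow the same principle, and Corollary~\ref{cor:decay}(b) is close to those results. The point of Proposition~\ref{prop:stab} is that it needs only an operator norm and is uniform in the lattice. The main contribution of this paper is the upper bounds.

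Several ingredients of the constructions have precedents. The one-dimensional windows are the painless ones of \cite{DGM}. Tensor products of Gaussians on lattices that are not products were studied in \cite{PR,Gro11}, and the role of the symplectic Gram matrix is developed in \cite{GL}. Lemmas~\ref{lem:exchange} and~\ref{lem:euclid} are an elementary substitute for Oppenheim-type theorems on symplectic forms, which are usually deduced from Ratner's theorem; see \cite{Han}, and \cite{EV} for a related use on symplectic tori. Nearly central lattice vectors, as in Section~\ref{sec:aux}, underlie the approximate divisibility of noncommutative tori \cite{BKR}. Section~\ref{sec:rat} randomizes the finite Zak family of \cite{CP} and uses a standard distance bound for singular values; compare \cite{RV}.

\section{Time--frequency analysis background}\label{sec:back}

We refer to \cite{Gro} for the following facts. The shifts satisfy $W(z)W(w)=e^{-\pi i\sigma(z,w)}W(z+w)$. The transform $V_hf(w)=\langle f,W(w)h\rangle$ satisfies $\|V_hf\|_2=\|h\|_2\|f\|_2$. A Parseval window has $\|g\|_2^2=\covol(\Lambda)\le1$.

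Let $E_z$ denote multiplication by $e^{2\pi i\sigma(\cdot,z)}$, on $\ell^2(\Lambda)$ or on $L^2(\R^{2d})$. Then
\begin{equation}\label{cov}
 \An_{W(z)g}=E_z\An_gW(z)^*,\qquad V_{W(z)h}=E_zV_hW(z)^*.
\end{equation}
For $z=(x,\xi)$ put $\mathcal D_z=2\pi i\,\xi\cdot t-x\cdot\nabla$. A Schwartz function satisfies $W(z)g-g=\int_0^1W(sz)\mathcal D_zg\,ds$. Together with \eqref{cov}, this gives
\begin{equation}\label{generator}
 \|\An_{W(z)g}-\An_g\|\le\|\An_{\mathcal D_zg}\|,\qquad r(g,\Lambda)=\max_{|z|=1}\|\An_{\mathcal D_zg}\|.
\end{equation}
Each $S\in\Sp(2d,\R)$ has a unitary metaplectic lift $\mu(S)$ that preserves $\Sc(\R^d)$ and satisfies $\mu(S)W(z)\mu(S)^*=W(Sz)$. It maps Parseval windows for $\Lambda$ to Parseval windows for $S\Lambda$. Consequently
\begin{equation}\label{meta}
 \varrho(S\Lambda)\le\|S^{-1}\|\,\varrho(\Lambda).
\end{equation}

\begin{lemma}\label{lem:tight}
Let $g\in\Sc(\R^d)$ satisfy $a\|f\|\le\|\An_gf\|\le b\|f\|$ for all $f$, where $a>0$. Then $g^\circ=(\An_g^*\An_g)^{-1/2}g$ is a Schwartz Parseval window, and $r(g^\circ,\Lambda)\le2b^2a^{-3}r(g,\Lambda)$.
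\end{lemma}

\begin{proof}
The first assertion is due to Gr\"ochenig--Leinert \cite{GLe}; see \cite[Theorem~3.2]{CP}. Put $A=\An_g$ and $A'=\An_{W(z)g}$. We have $\An_{g^\circ}=A(A^*A)^{-1/2}$, so $\An_{W(z)g^\circ}=A'(A'^*A')^{-1/2}$ by \eqref{cov}. For operators $Y,Y'\ge a^2$, the formula $Y^{-1/2}=\frac2\pi\int_0^\infty(Y+s^2)^{-1}ds$ gives $\|Y^{-1/2}-Y'^{-1/2}\|\le\frac12a^{-3}\|Y-Y'\|$. Hence
\[
 \|\An_{W(z)g^\circ}-\An_{g^\circ}\|\le(a^{-1}+b^2a^{-3})\|A'-A\|.\qedhere
\]
\end{proof}

\part{Obstructions to localization}
In this part we show that a well-localized window keeps its lattice away from the exceptional ones.

\section{Deformation of the lattice}\label{sec:stab}

Let $g\in L^2(\R^d)$ be a Parseval window for $\Lambda$. Write $V=V_\phi$ and $P=VV^*$. The kernel of the projection $P$ has modulus $e^{-\pi|w-w'|^2/2}$. The operator
\[
 U=\An_gV^*:L^2(\R^{2d})\to\ell^2(\Lambda)
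\]
has kernel $U(\lambda,w)=\langle W(w)\phi,W(\lambda)g\rangle$, and $U^*U=P$.

Fix $K\ge1$. Write $m\in C_c^\infty(\R^{2d})$ as $m(u)=\int e^{2\pi i\sigma(u,z)}\check m(z)\,dz$. The kernel $m((\lambda-w)/K)\,U(\lambda,w)$ then defines the operator
\begin{equation}\label{schur}
 U[m]=\int\check m(z)\,E_{z/K}UE_{z/K}^*\,dz,\qquad\|U[m]\|\le\|\check m\|_1.
\end{equation}
Choose an even smooth function $0\le\psi\le1$ that is supported in $[-1,1]^{2d}$ and equals one on $[-\frac12,\frac12]^{2d}$. Put
\[
 T=U[\psi],\qquad h=\int\psi(u/K)\,Vg(u)\,W(u)\phi\,du\in\Sc(\R^d).
\]
The substitution $w=\lambda+u$ shows that $\An_h=TV$. By \eqref{cov},
\begin{equation}\label{shifted}
 \An_{W(z)h}=U[m_z]\,V_{W(z)\phi},\qquad m_z(u)=\psi(u)e^{2\pi iK\sigma(u,z)}.
\end{equation}

\begin{proposition}\label{prop:stab}
There are $\beta>0$ and $K_0\ge1$, depending only on $d$, with the following property. If $K\ge K_0$, $\|T-U\|\le\beta$ and $\|M-I\|\le cK^{-2}$, then
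\[
 \tfrac12\|f\|\le\|\An_{h,M\Lambda}f\|\le2\|f\|\quad(f\in L^2),\qquad r(h,M\Lambda)\le CK.
\]
\end{proposition}

\begin{proof}
Near a point $x$, the lattice $M\Lambda$ is close to the translate of $\Lambda$ by $(M-I)x$. We localize the Parseval identity and average over $x$.

\step{Step 1: averaged local norms.}
Let $\|f\|=1$ and $f_x=W((M-I)x)^*f$ for $x\in\R^{2d}$. Put $L=K/\beta$ and $Q_s=[-L-s,L+s]^{2d}$. For a family $(a_x)$ of functions on $\Lambda$ or on $\R^{2d}$, define
\[
 [a_x]_s^2=\frac{|\det M|}{|Q_0|}\int_{\R^{2d}}\|\mathbf 1_{x+Q_s}a_x\|_2^2\,dx.
\]
For every $\chi\in L^2$ we have $|V_\chi f_x(x+u)|=|V_\chi f(Mx+u)|$. Therefore
\begin{equation}\label{avg}
 [V_\chi f_x]_s=(1+s/L)^d\,\|\chi\|_2.
\end{equation}
Say that an operator $B$ has \emph{reach} $b$ if its kernel vanishes at pairs of points whose $\ell^\infty$ distance exceeds $b$. In that case $[Ba_x]_s\le\|B\|\,[a_x]_{s+b}$.

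\step{Step 2: the local frame inequality.}
Put $F_x=Vf_x$. The operator $T$ has reach $K$ and norm at most $1+\beta$, so $[TF_x]_0\le(1+\beta)^{d+1}$.

For the lower bound, split the kernel of $P$ at distance $K$ to obtain $P=P'+P''$, where $P'$ has reach $K$. Then $|P''F|\le k*|F|$ for a Gaussian tail $k$, and $\|k\|_1\le\beta$ if $K_0$ is large. The computation behind \eqref{avg} gives $[P''F_x]_0\le\beta$. The operator $B=P'-T^*T$ has reach $2K$ and norm at most $4\beta$. Since
\[
 F_x=PF_x=T^*TF_x+BF_x+P''F_x,
\]
we obtain
\[
 (1-\beta)^d=[F_x]_{-K}\le(1+\beta)[TF_x]_0+4\beta(1+\beta)^d+\beta.
\]
We fix $\beta$ so small that these estimates imply $\frac34\le[TF_x]_0\le\frac54$.

\step{Step 3: small displacements.}
Let $\Phi_z(x,\lambda)=\langle f_x,W(\lambda)W(z)h\rangle$, so that $\Phi_0=TF_x$. For $|z|\le1/K$, the operator $\partial_z^\alpha U[m_z]$ has reach $K$, and its norm is at most $C_\alpha K^{|\alpha|}$ by \eqref{schur}. Leibniz' rule, \eqref{shifted} and \eqref{avg} give $[\partial_z^\alpha\Phi_z]_0\le C_\alpha K^{|\alpha|}$. Put $\Phi^\sharp=\sup_{|z|\le1/K}|\nabla_z\Phi_z|$. The scaled Sobolev inequality
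\[
 (\Phi^\sharp)^2\le C\sum_{1\le|\alpha|\le d+2}K^{2d+2-2|\alpha|}\int_{|z|\le1/K}|\partial_z^\alpha\Phi_z|^2\,dz
\]
now yields $[\Phi^\sharp]_0\le CK$.

\step{Step 4: the deformed lattice.}
For $\lambda\in x+Q_0$ put $u=u(x,\lambda)=(M-I)(\lambda-x)$. Then
\[
 M\lambda=(M-I)x+\lambda+u,\qquad|u|\le\sqrt{2d}\,c/(\beta K).
\]
Hence $|\langle f,W(M\lambda)\chi\rangle|=|\langle f_x,W(\lambda)W(u)\chi\rangle|$ for every $\chi$. Each $\lambda$ belongs to $x+Q_0$ for a set of $x$ of measure $|Q_0|$. It follows that
\[
 |\det M|^{1/2}\,\|\An_{h,M\Lambda}f\|=[\Phi_u]_0.
\]
Take $c$ so small that $|u|\le1/(2K)$. By Step~3, $[\Phi_u-\Phi_0]_0\le Cc$ with $C$ independent of $c$. After decreasing $c$, Step~2 gives the frame bounds.

For $|z|\le1/(2K)$, the choice $\chi=W(z)h-h$ gives
\begin{align*}
 |\det M|^{1/2}\,\|\An_{W(z)h-h,M\Lambda}f\|
 &=[e^{\pi i\sigma(u,z)}\Phi_{u+z}-\Phi_u]_0\\
 &\le|z|\,[\Phi^\sharp]_0+\pi|z|\,[\Phi_u]_0\le CK|z|.
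\end{align*}
For larger $z$, \eqref{cov} gives $\|\An_{W(z)h-h,M\Lambda}\|\le4\le8K|z|$.
\end{proof}

\begin{corollary}\label{cor:stab}
If $\varrho(\Lambda)<\infty$ and $\|M-I\|\le c\,\varrho(\Lambda)^{-2}$, then $\varrho(M\Lambda)\le C\varrho(\Lambda)$. In particular, $\delta(\Lambda)\ge c\,\varrho(\Lambda)^{-2}$.
\end{corollary}

\begin{proof}
Choose a Schwartz Parseval window $g$ with $r(g,\Lambda)\le2\varrho(\Lambda)$. By \eqref{cov}, $E_zUE_z^*=\An_{W(z)g}V_{W(z)\phi}^*$. Hence $\|E_zUE_z^*-U\|\le C\varrho(\Lambda)|z|$. Since $\int\check\psi=1$, formula \eqref{schur} gives $\|T-U\|\le C\varrho(\Lambda)/K$. Apply Proposition~\ref{prop:stab} with $K$ a large multiple of $\varrho(\Lambda)$, and then Lemma~\ref{lem:tight}. The last assertion follows because exceptional lattices have no Schwartz frame window.
\end{proof}

\part{Constructions of localized windows}
This part contains three constructions, which together with Corollary~\ref{cor:stab} cover all lattices satisfying \eqref{SG}.

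\section{Leading Pfaffians and tensor product windows}\label{sec:flags}

Let $\Gamma$ be a lattice in a symplectic space of dimension $2n$. We shall take $n=d$ or $n=d+2$. For vectors $u_1,\dots,u_{2j}$, write $\Pf(u_1,\dots,u_{2j})$ for the Pfaffian of their Gram matrix $(\sigma(u_k,u_l))$. The \emph{leading Pfaffians} of an ordered basis $b_1,\dots,b_{2n}$ of $\Gamma$ are
\[
 p_0=1,\qquad p_j=|\Pf(b_1,\dots,b_{2j})|,\quad1\le j\le n.
\]
Thus $p_n=\covol(\Gamma)$, and $p_j$ depends only on the group generated by $b_1,\dots,b_{2j}$.

Suppose that no $p_j$ vanishes. Then the spaces $\mathcal V_j=\operatorname{span}(b_1,\dots,b_{2j})$ are symplectic. Let $b_{2j-1}^*,b_{2j}^*$ be the projections of $b_{2j-1},b_{2j}$ along $\mathcal V_{j-1}$ onto its symplectic complement. These pairs span mutually $\sigma$-orthogonal planes, and
\[
 \theta_j:=|\sigma(b_{2j-1}^*,b_{2j}^*)|=p_j/p_{j-1}.
\]

\subsection{Decreasing Pfaffians}

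\begin{lemma}\label{lem:flag}
Suppose that $0<\theta_j\le1-\gamma$ for all $j$, where $0<\gamma\le\frac12$. Then $\Gamma$ has a Parseval window $G$ that is a metaplectic image of $\chi_1\otimes\dots\otimes\chi_n$, with $\chi_j\in C_c^\infty(\R)$, and
\begin{equation}\label{flagbound}
 \|\An_{W(z)G}-\An_G\|\le\frac{C}{\gamma\covol(\Gamma)}\max_i|\sigma(z,b_i^*)|.
\end{equation}
In suitable symplectic coordinates, the same window shows that $\varrho_*(\Gamma)\le C\gamma^{-1/2}$.
\end{lemma}

\begin{proof}
\step{Step 1: one dimension.}
If $u$ is bounded and supported in $[-\frac12,\frac12]$, Parseval's identity for Fourier series gives
\begin{equation}\label{painless}
 \|\An_{u,\theta\Z\times\Z}f\|^2=\int|f(t)|^2\sum_k|u(t-k\theta)|^2\,dt.
\end{equation}
Choose a smooth $0\le\chi_0\le1$, supported in $[-\frac12,\frac12]$, that equals one on a closed interval of length $1-\gamma$ and has $|\chi_0'|\le C/\gamma$. Put
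\[
 \chi_j(t)=\chi_0(t)\Bigl(\sum_k\chi_0(t-k\theta_j)^2\Bigr)^{-1/2}.
\]
The vector $(\chi_0(t-k\theta_j))_k$ has at least $1/(4\theta_j)$ entries equal to one and at most $2/\theta_j$ nonzero entries. Its normalization $(\chi_j(t-k\theta_j))_k$ therefore has a derivative of norm at most $C/\gamma$. By \eqref{painless}, $\chi_j$ is a Parseval window for $\theta_j\Z\times\Z$, and
\[
 \|\An_{\chi_j'}\|\le C/\gamma,\qquad\|\An_{t\chi_j}\|\le\tfrac12.
\]
The same statements hold on every translate of $\theta_j\Z\times\Z$.

\step{Step 2: triangular summation.}
After changing signs in the basis, there is a symplectic map $S$ that sends $b_{2j-1}^*$ and $b_{2j}^*$ to $(\theta_j,0)$ and $(0,1)$ in the $(x_j,\xi_j)$-plane. The component of $S\sum k_ib_i$ in this plane is $(\theta_jk_{2j-1},k_{2j})$ plus a vector that depends only on the $k_i$ with $i>2j$.

Sum the squared Gabor coefficients of a tensor product first over $(k_1,k_2)$, then over $(k_3,k_4)$, and so on. At stage $j$ the sum runs over a translate of $\theta_j\Z\times\Z$, while the later factors stay fixed. Thus $G_0=\chi_1\otimes\dots\otimes\chi_n$ is a Parseval window for $S\Gamma$. Likewise, the analysis norm of a tensor product is at most the product of the one-dimensional norms. By \eqref{generator},
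\[
 \|\An_{W(x,\xi)G_0}-\An_{G_0}\|\le C\bigl(|x|/\gamma+|\xi|\bigr).
\]
The further change of coordinates $(x,\xi)\mapsto(\gamma^{-1/2}x,\gamma^{1/2}\xi)$ gives $\varrho_*(\Gamma)\le C\gamma^{-1/2}$.

Finally, put $G=\mu(S)^{-1}G_0$. The coordinates of $Sz$ are $x_j=\sigma(z,b_{2j}^*)$ and $\xi_j=-\sigma(z,b_{2j-1}^*)/\theta_j$. Since $\theta_j\ge\covol(\Gamma)$, this proves \eqref{flagbound}.
\end{proof}

\subsection{The exchange of basis vectors}

A small Pfaffian can be replaced by any prescribed positive value, with an error no larger than itself, while the others stay fixed.

\begin{lemma}\label{lem:exchange}
Let $\covol(\Gamma)=1-\eps<1$, and suppose that a basis satisfies
\begin{equation}\label{tiny}
 0<p_j\le\frac{\eps}{4n},\qquad1\le j<n.
\end{equation}
Then $\Gamma$ has a basis with $0<\theta_j\le1-\eps/(2n)$ for all $j$.

Suppose also that $Y\ge2$ bounds all $|\sigma(b_k,b_l)|$ and all $1/p_j$, $1\le j\le n$. Then the vectors $b_i^*$ of the new basis are real combinations of the old basis vectors with coefficients of modulus at most $Y^C$.
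\end{lemma}

\begin{proof}
We treat $j=1,\dots,n-1$ in turn. Denote the current vectors $b_{2j-1},\dots,b_{2j+2}$ by $e,f,u,w$. The form
\[
 \omega(y,y')=\Pf(b_1,\dots,b_{2j-2},y,y')
\]
is bilinear and alternating, and $|\omega(e,f)|=p_j$. Choose $l\in\Z$ with $p_j\le\omega(e,w+lf)<2p_j$. Then choose $k\in\Z$ with
\[
 \bigl|\omega(u+ke,w+lf)-(1-j\eps/n)\bigr|\le p_j.
\]
Replace $(e,f,u,w)$ by $(u+ke,\,w+lf,\,e,\,f)$. This change is unimodular, and it alters no leading Pfaffian other than the $j$th.

In the final basis, $|p_j-(1-j\eps/n)|\le\eps/(4n)$ for $0\le j\le n$. Hence $p_{j-1}-p_j\ge\eps/(2n)$. All $p_j$ lie in $[1-\eps,1]$, and so $\theta_j\le1-\eps/(2n)$.

At each of the $n-1$ stages, $k$ and $l$ are bounded by a polynomial in $1/p_j$ and the current Gram entries. The total change of basis therefore has entries at most $Y^C$. Passing to the $b_i^*$ requires inverting leading Gram matrices, whose determinants are at least $(1-\eps)^2\ge Y^{-2}$. Cramer's rule completes the proof.
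\end{proof}

\subsection{Bases with small Pfaffians}

\begin{lemma}\label{lem:euclid}
Let $n\ge2$ and $v=\covol(\Gamma)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Either $\Gamma$ has bases with arbitrarily small $p_1>0$, or it has a basis with $p_1>0$ and $\sigma(\Gamma,\Gamma)\subset p_1\Z$.
\item If $\Gamma$ has a basis with $p_1=p>0$, then it has one with
\[
 0<p_j\le p^{(n-j)/(n-1)}\,v^{(j-1)/(n-1)},\qquad1\le j\le n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a basis with $p=|\sigma(b_1,b_2)|>0$, and assume that $\sigma(\Gamma,\Gamma)\not\subset p\Z$. It suffices to find a basis with $0<p_1\le p/2$.

If $\sigma(b_1,b_k)\notin p\Z$ for some $k\ge3$, then $0<|\sigma(b_1,b_k+mb_2)|\le p/2$ for some $m\in\Z$, and we reorder. The case $\sigma(b_2,b_k)\notin p\Z$ is symmetric. Otherwise, subtract integer combinations of $b_1,b_2$ to make every $b_k$, $k\ge3$, orthogonal to both. Then $\sigma(b_k,b_l)\notin p\Z$ for some $k,l\ge3$. Replacing $b_1$ by $b_1+b_k$ leaves $p$ unchanged and returns us to the first case.

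(b) We prove (b) by induction on $n$, together with the claim that every lattice has a basis with $0<p_j\le v^{j/n}$ for all $j$. The claim is trivial for $n=1$.

Project $\Gamma$ along $\mathcal V_1$ onto the symplectic complement. The image is a lattice of rank $2n-2$ and covolume $v/p$. By induction it has a basis with leading Pfaffians $0<p_j'\le(v/p)^{j/(n-1)}$. Its lifts, preceded by $b_1,b_2$, form a basis of $\Gamma$ with $p_j=p\,p'_{j-1}$. This proves (b).

By (a), some basis has $0<p_1\le v^{1/n}$, because in the second alternative $v$ is a positive integer multiple of $p_1^n$. Applying (b) to this basis proves the claim.
\end{proof}

\section{Two auxiliary variables}\label{sec:aux}

If $\sigma(\Lambda,\Lambda)=p\Z$ and $p$ is not small, no basis satisfies \eqref{tiny}, even when $p$ is irrational. On $\Lambda\times\Z^4\subset\R^{2d}\times\R^4$, with the direct sum of the symplectic forms, we can reduce the values of $\sigma$ modulo one. A window for this larger lattice descends to $\Lambda$.

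\begin{lemma}\label{lem:reduce}
For $G\in\Sc(\R^{d+2})$ put $G^\flat(t)=\sum_{k\in\Z^2}G(t,k)$. Then $G^\flat\in\Sc(\R^d)$, $(W(z,0)G)^\flat=W(z)G^\flat$, and
\[
 \|\An_{G^\flat,\Lambda}\|\le\|\An_{G,\Lambda\times\Z^4}\|.
\]
If $G$ is a Parseval window for $\Lambda\times\Z^4$, then $G^\flat$ is one for $\Lambda$.
\end{lemma}

\begin{proof}
For $\zeta=(u,v)\in[0,1]^4$, let $G_\zeta(t)=\sum_kG(t,u-k)e^{2\pi ik\cdot v}$ be the Zak transform in the last two variables. The map $\zeta\mapsto G_\zeta$ is continuous into $\Sc(\R^d)$, and $G_0=G^\flat$.

The Zak transform $Z:L^2(\R^2)\to L^2([0,1]^4)$ is unitary. Up to signs, it turns the shifts from $\Z^4$ into multiplication by the characters of the torus. Hence, for $f\in L^2(\R^d)$ and $f'\in L^2(\R^2)$,
\[
 \|\An_{G,\Lambda\times\Z^4}(f\otimes f')\|^2=\int_{[0,1]^4}|Zf'(\zeta)|^2\,\|\An_{G_\zeta,\Lambda}f\|^2\,d\zeta.
\]
Let $|Zf'|^2$ run through probability densities concentrating at $0$. This proves the norm bound and the Parseval assertion. The covariance is immediate.
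\end{proof}

From now on $\Lambda$ has covolume $1-\eps<1$. We fix a basis $b_1,\dots,b_{2d}$ realizing $H=H(\Lambda)$ and write
\[
 \Theta=(\sigma(b_i,b_j))_{i,j},\qquad X=H/\eps\ge2,\qquad\alpha(q)=\max_{i,j}\dist(q\Theta_{ij},\Z)\quad(q\in\N).
\]

\begin{proposition}\label{prop:aux}
There is $\kappa_1=\kappa_1(d)$ such that, whenever $0<\alpha(q)\le X^{-\kappa_1}$, the lattice $\Lambda$ has a Parseval window of the form \eqref{explicit} with
\[
 r(g,\Lambda)\le X^C\,q\,\alpha(q)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Write $\alpha=\alpha(q)$ and $n=d+2$.

\step{Step 1: parameters.}
The entries of $\Theta$ have modulus at most $H^2$, and $p_d\ge H^{-2d}$. Expansion along a row shows that among the first $2j$ basis vectors there are $2j-2$ whose Pfaffian has modulus at least $p_j/(2jH^2)$. Reorder the basis accordingly for $j=d,d-1,\dots,2$. We can then fix $L=X^C$ such that
\[
 L^{-1}\le p_j\le L\quad(0\le j\le d),\qquad L\ge(2n)!\,H^{2n}.
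\]
Put $\eta=\eps/(8nL)$, and take $\kappa_1$ so large that $X^{-\kappa_1}\le\eta/(16L^4)$. The integer $k=\lfloor\sqrt{\eta/\alpha}\rfloor$ satisfies
\begin{equation}\label{k}
 k\ge2L^2,\qquad\eta/4\le k^2\alpha\le\eta.
\end{equation}

\step{Step 2: a basis of $\Lambda\times\Z^4$.}
Choose $i_0,j_0$ with $\dist(q\Theta_{i_0j_0},\Z)=\alpha$, and put $a=kq\,b_{i_0}$ and $a'=k\,b_{j_0}$. Let $e_1,f_1,e_2,f_2$ be the standard symplectic basis of $\Z^4$, with $\sigma(e_i,f_i)=1$. Write $\lfloor y\rceil$ for an integer nearest to $y$, and set
\begin{align*}
 A&=a+e_1,\qquad A'=a'+e_2-\lfloor\sigma(a,a')\rceil f_1,\\
 B_i&=b_i-\lfloor\sigma(a,b_i)\rceil f_1-\lfloor\sigma(a',b_i)\rceil f_2.
\end{align*}
The list
\begin{equation}\label{bigbasis}
 A,\ A',\ B_1,\dots,B_{2d},\ f_1,\ f_2
\end{equation}
generates the $f_i$, then the $b_i$, and then the $e_i$. It is therefore a basis. All its Gram entries have modulus at most $H^2$, and
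\[
 |\sigma(A,A')|=k^2\alpha,\qquad|\sigma(A,B_i)|\le k\alpha,\qquad\sigma(B_i,B_j)=\Theta_{ij}.
\]

\step{Step 3: its leading Pfaffians.}
Denote them by $\widetilde p_j$. Expansion along the first row gives, for $0\le j\le d$,
\[
 |\widetilde p_{j+1}-k^2\alpha\,p_j|\le Lk\alpha\le\frac{k^2\alpha}{2L}.
\]
By \eqref{k},
\[
 \frac{\eta}{8L}\le\widetilde p_j\le2\eta L=\frac{\eps}{4n},\qquad1\le j<n.
\]
Since $\Lambda\times\Z^4$ has covolume $1-\eps\ge H^{-2d}$, Lemma~\ref{lem:exchange} applies with $Y=X^C$.

\step{Step 4: the window.}
Lemma~\ref{lem:flag} gives a Parseval window $G$ for $\Lambda\times\Z^4$. For $z\in\R^{2d}$, the pairing of $(z,0)$ with each vector in \eqref{bigbasis} has modulus at most $kqH|z|$. The coefficient bound of Lemma~\ref{lem:exchange} and \eqref{flagbound} yield
\[
 \|\An_{W(z,0)G}-\An_G\|\le X^Ckq\,|z|.
\]
Apply Lemma~\ref{lem:reduce} to $G$ and to $W(z,0)G-G$. Since $k\le\alpha^{-1/2}$, the window $g=G^\flat$ has the stated properties.
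\end{proof}

The exponent $1/2$ arises in Step~2: lengthening two vectors by the factor $k$ multiplies their pairing by $k^2$.

\section{Rational lattices with small denominators}\label{sec:rat}

We need the alternating normal form with a bound on the change of basis.

\begin{lemma}\label{lem:smith}
Let $\Omega$ be a nonsingular alternating integer matrix of order $2d$, with entries of modulus at most $Y\ge2$. Then $\Z^{2d}$ has a basis of vectors of length at most $Y^C$ in which $\Omega$ is a direct sum of blocks $\left(\begin{smallmatrix}0&h_j\\-h_j&0\end{smallmatrix}\right)$, $h_j\in\N$. Here $h_1$ is the greatest common divisor of the entries of $\Omega$.
\end{lemma}

\begin{proof}
Divide $\Omega$ by that divisor. For each prime dividing $\det\Omega$, some column is nonzero modulo this prime. The Chinese remainder theorem gives a nonzero $u\in\Z^{2d}$ of length at most $Y^C$ such that none of these primes divides $\Omega u$. We may take $u$ primitive, and then no other prime divides $\Omega u$ either. B\'ezout's identity gives $w\in\Z^{2d}$ of length at most $Y^C$ with $u^T\Omega w=1$.

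Thus $\Z u+\Z w$ is an orthogonal direct summand. Its complement is generated by the projections of the standard basis vectors, which have length at most $Y^C$. The complement therefore has a basis of length at most $Y^C$ \cite[Chapter~V]{Cas}. Induction on $d$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:rat}
If $\Lambda$ satisfies \eqref{SG} and $q\Theta$ is an integer matrix, then $\varrho(\Lambda)\le(qH)^C$.
\end{proposition}

\begin{proof}
\step{Step 1: the diagonal model.}
Lemma~\ref{lem:smith}, applied to $q\Theta$, gives $\Lambda=S\Lambda_D$. Here $S$ is symplectic, $\|S^{-1}\|\le(qH)^C$, and
\[
 \Lambda_D=D\Z^d\times\Z^d,\qquad D=\operatorname{diag}(r_1/n_1,\dots,r_d/n_d),\qquad\gcd(r_i,n_i)=1,\quad n_i\mid q.
\]
We have $N=\prod n_i\le q^d$ and $R=\prod r_i$ \cite[Theorem~13.3]{CP}, and $N\ge R+d\ge2$. By \eqref{meta}, it suffices to prove $\varrho(\Lambda_D)\le N^C$.

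Put $\mathcal I=\prod\{0,\dots,n_i-1\}$ and $\mathcal J=\prod\{0,\dots,r_i-1\}$. For $g\in\Sc(\R^d)$ with Zak transform $Zg$, define the $R\times N$ matrix
\[
 \mathcal M_g(x)_{s,t}=Zg\bigl(x+(-Dt,(s_i/r_i)_i)\bigr),\qquad s\in\mathcal J,\quad t\in\mathcal I,\quad x\in[0,1]^{2d}.
\]
The Zibulski--Zeevi criterion \cite[Proposition~4.1]{CP} states that $a\|f\|\le\|\An_gf\|\le b\|f\|$ for all $f$ if and only if $Ra^2\le\mathcal M_g\mathcal M_g^*\le Rb^2$ on the cube.

\step{Step 2: a random window.}
Fix $\varphi_1,\dots,\varphi_J\in\Sc(\R^d)$, depending only on $d$, with $\sum_j|Z\varphi_j|^2\ge1$ \cite[Lemma~4.2]{CP}. Define a Schwartz function $g$ by
\[
 Zg(x)=\sum_{j=1}^J\ \sum_{k\in\mathcal I\times\mathcal J}c_{j,k}\,e^{2\pi ik\cdot x}\,Z\varphi_j(x),
\]
where the $c_{j,k}$ are independent standard complex Gaussians. By coprimality, $\sum_ke^{2\pi ik\cdot y}=0$ when $y$ is the difference of two distinct shifts $(-Dt,(s_i/r_i)_i)$. For fixed $x$, the entries of $\mathcal M_g(x)$ are therefore independent complex Gaussians of variance at least one.

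With probability at least $\frac12$ we have $\sum|c_{j,k}|\le2JNR$. On this event, $\mathcal M_g$, its Lipschitz constant on the cube, and the matrices $\mathcal M_{\mathcal D_zg}$ with $|z|\le1$ are all bounded by $N^C$. In particular, $\|\An_g\|\le N^C$ and $r(g,\Lambda_D)\le N^C$.

\step{Step 3: the smallest singular value.}
Fix $x$ and condition on all rows but one. Their orthogonal complement has dimension at least $N-R+1\ge d+1$. The projection of the remaining row onto a $(d+1)$-dimensional subspace of it has density at most $\pi^{-d-1}$. So this row lies within distance $\tau$ of the span of the others with probability at most $\tau^{2d+2}$. The smallest singular value is at least $R^{-1/2}$ times the least of these $R$ distances. Hence
\[
 \mathbb P\bigl(\sigma_{\min}(\mathcal M_g(x))\le2\tau\bigr)\le N^C\tau^{2d+2}.
\]
For $\tau\le1$, take a net of at most $(N^C/\tau)^{2d}$ points such that, on the event of Step~2, every value of $\mathcal M_g$ is within $\tau$ of its value at a net point. The probability that $\sigma_{\min}\le2\tau$ at some net point is at most $N^C\tau^2$. This is less than $\frac12$ when $\tau$ is a suitable negative power of $N$.

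Some choice of coefficients thus satisfies the bounds of Step~2 and has $\sigma_{\min}(\mathcal M_g)\ge N^{-C}$ on the whole cube. Lemma~\ref{lem:tight} completes the proof.
\end{proof}

\part{Global classification}
We now choose between the constructions by Diophantine approximation.

\section{Assembly of the main results}\label{sec:ass}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The lower bound is part of Corollary~\ref{cor:stab}.

For the upper bound, let $\kappa_2\ge\kappa_1$ be a large constant depending on $d$. Dirichlet's theorem gives $q\le X^C$ with $\alpha=\alpha(q)\le X^{-\kappa_2}$. If $\Lambda$ is symplectically irrational, then $\alpha>0$, and Proposition~\ref{prop:aux} already gives \eqref{explicit}.

\step{Step 1: a nearby rational lattice.}
The matrix $\Theta'=\lfloor q\Theta\rceil/q$ is alternating. Let $B$ be the basis matrix of $\Lambda$ and $J$ the matrix of $\sigma$. Put $J'=B^{-T}\Theta'B^{-1}$ and $Y=J^{-1}J'$. Then $\|Y-I\|\le CH^2\alpha$ and $Y^TJ=JY$. Define $M=Y^{1/2}$ by the binomial series. It satisfies
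\[
 M^TJM=JM^2=J',\qquad\|M^{\pm1}-I\|\le CH^2\alpha\le\tfrac12.
\]
Thus $\Lambda'=M\Lambda$ has Gram matrix $\Theta'$ in the basis $MB$, and $H(\Lambda')\le2H$.

\step{Step 2: $\Lambda'$ is exceptional.}
Then $M\ne I$, so $\alpha>0$. Moreover, $\delta(\Lambda)\le CH^2\alpha$. Proposition~\ref{prop:aux} gives
\[
 \varrho(\Lambda)\le X^C\alpha^{-1/2}\le X^C\delta(\Lambda)^{-1/2}.
\]

\step{Step 3: $\Lambda'$ satisfies \eqref{SG}.}
Proposition~\ref{prop:rat} gives $\varrho(\Lambda')\le X^C$. If $\|M^{-1}-I\|\le c\,\varrho(\Lambda')^{-2}$, then $\varrho(\Lambda)\le X^C$ by Corollary~\ref{cor:stab}. Otherwise $\alpha\ge X^{-C}$, and Proposition~\ref{prop:aux} gives $\varrho(\Lambda)\le X^C$. Since $\delta(\Lambda)\le1$, the upper bound follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}]
The exceptional set is invariant under $\Sp(2d,\R)$. If $\varrho(\Lambda)<\infty$, Corollary~\ref{cor:stab} therefore gives, for every symplectic $S$,
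\[
 2\eps\ge\delta_*(\Lambda)=\delta_*(S\Lambda)\ge\delta(S\Lambda)\ge c\,\varrho(S\Lambda)^{-2}.
\]
This proves both lower bounds. For $d=1$, both upper bounds follow from Lemma~\ref{lem:flag} with $\gamma=\eps/2$, and there is one class for each covolume. Let $d\ge2$, and put $\tau=(\eps/(4d))^{d-1}$.

\step{Step 1: condition \eqref{small} holds.}
In either alternative of Lemma~\ref{lem:euclid}(a), there is a basis with $0<p_1\le\tau$. Since the covolume is less than one, part~(b) gives a basis satisfying \eqref{tiny} with $n=d$. Lemmas~\ref{lem:exchange} and~\ref{lem:flag} give the tensor product window and
\[
 \varrho_*(\Lambda)\le C\eps^{-1/2}\le C\delta_*(\Lambda)^{-1/2}.
\]

\step{Step 2: the remaining classes.}
Suppose that \eqref{small} fails. By Lemma~\ref{lem:euclid}(a), the values of $\sigma$ on $\Lambda$ generate a group $p\Z$ with $p>\tau$. By Lemma~\ref{lem:smith}, $\Lambda$ is symplectically equivalent to the product of the planar lattices $\sqrt{ph_j}\,\Z^2$, where
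\[
 h_1=1,\qquad h_j\in\N,\qquad h_1\cdots h_d=(1-\eps)p^{-d}\le\tau^{-d}.
\]
There are finitely many such tuples, and each of them determines $p$. This completes the proof of Theorem~\ref{thm:sharp}.

\step{Step 3: approximation by a dilate.}
Assume also \eqref{SG}, and replace $\Lambda$ by this product lattice. Then $X\le C\eps^{-C}$. We run the proof of Theorem~\ref{thm:fixed} with the product basis, taking for $H$ the number $\max\{2,\|B\|,\|B^{-1}\|\}$ of that basis. This is allowed because only these norm bounds were used.

Now $\Theta=p\Omega$, where $\Omega$ is an integer matrix with an entry equal to one and all entries of modulus at most $H^4$. Hence $\dist(qp,\Z)\le\alpha$. Since $H^4\alpha<\frac12$, we have $\lfloor q\Theta\rceil=\lfloor qp\rceil\Omega$. The matrix $M$ is therefore a positive scalar. If $M\Lambda$ is exceptional, then $\delta_*(\Lambda)\le CH^2\alpha$. So that proof gives
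\[
 \varrho(\Lambda)\le X^C\delta_*(\Lambda)^{-1/2}\le C\eps^{-\kappa}\delta_*(\Lambda)^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
(a) Take $K=C\varrho(\Lambda)\le C\ell$ and $h$ as in the proof of Corollary~\ref{cor:stab}, with $M=I$. The frame operator $\mathsf F=\An_h^*\An_h$ has spectrum in $[\frac14,4]$. We show that $h^\circ=\mathsf F^{-1/2}h$ has the required decay.

The map $z\mapsto W(z)\phi$ extends to an entire $L^2$-valued function on $\C^{2d}$. By \eqref{schur}, the expressions
\[
 A(z)=U[m_z]\,V_{W(\bar z)\phi},\qquad
 h_z=\int\psi(u/K)\,e^{-2\pi i\sigma(z,u)}\,Vg(u)\,W(u)W(z)\phi\,du
\]
are holomorphic and bounded by $C$ for complex $|z|\le1/K$. For real $z$ they equal $\An_{W(z)h}$ and $W(z)h$. Thus $\mathsf F_z=A(\bar z)^*A(z)$ is a bounded holomorphic extension of $W(z)\mathsf FW(z)^*$.

Cauchy's estimate gives $\|\mathsf F_z-\mathsf F\|\le\frac18$ for $|z|\le c/K$. On this ball, the holomorphic functional calculus shows that $\mathsf F_z^{-1/2}h_z$ is a holomorphic extension of $W(z)h^\circ$ bounded by $C$. For real $z$, \eqref{cov} gives
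\[
 E_zVh^\circ=V_{W(\bar z)\phi}\,\mathsf F_z^{-1/2}h_z.
\]
At each point of $\R^{2d}$ both sides are holomorphic in $z$, so the identity persists on the ball. Hence $\|E_zVh^\circ\|_2\le C$ there. Taking for $z$ the coordinate vectors multiplied by $\pm ic/K$ proves the exponential bound. The $M^1_s$ bound follows by the Cauchy--Schwarz inequality.

(b) Let $g\in M^1_s$ be a Parseval window. The kernel of $T-U$ is bounded by $\Psi(w-\lambda)$, where $\Psi(u)=|Vg(u)|\mathbf 1_{\{|u|\ge K/2\}}$. The weighted sum of the suprema of $|Vg|$ over unit cubes is at most $C_{d,s}\|g\|_{M^1_s}$ \cite[Theorem~12.2.1]{Gro}. The Schur test therefore gives
\[
 \|T-U\|\le C'K^{-s}\|g\|_{M^1_s},
\]
where $C'$ depends on $d$, $s$ and a bound for $H$. Also $\|g\|_{M^1_s}\ge\|g\|_2\ge H^{-d}$. Proposition~\ref{prop:stab} thus applies with $K=C''\|g\|_{M^1_s}^{1/s}$, where $C''$ has the same dependence. It gives $\delta(\Lambda)\ge cK^{-2}$, which is the claim.
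\end{proof}

\end{document}
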